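\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dimH}{dim_H}

\begin{document}

\title[The Markov and Lagrange spectra near $3$, to all orders]{The dimension of the Markov and Lagrange spectra near $3$, to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
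Let $d(T)$ be the Hausdorff dimension of the part of the Lagrange spectrum, or of the Markov spectrum, that lies below $T$. Erazo, Guti\'errez-Romo, Moreira and Roma\~na determined $d(3+\eps)$ up to an error $O(\log|\log\eps|/|\log\eps|^2)$.

We determine it up to an error $O(\eps)$. The graph of $\eps\mapsto d(3+\eps)$ lies within $O(\eps^2)$ horizontally and $\eps$ vertically of an explicit staircase. At every small $\eps$, including the jumps of the staircase, a sequence of equations of Lambert type approximates $d(3+\eps)$ to every order in $1/|\log\eps|$, and eventually to within $2\eps$. We deduce the oscillating second term of $d(3+\eps)$, the sharp constants in the earlier error term, and a complete asymptotic expansion on each step.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lagrange and Markov spectra}
For $\omega\in(\NN^*)^\ZZ$ put
\[
\lambda_i(\omega)=[\omega_i;\omega_{i+1},\dots]+[0;\omega_{i-1},\omega_{i-2},\dots],\qquad \mathsf m(\omega)=\sup_{i\in\ZZ}\lambda_i(\omega).
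\]
The \emph{Markov spectrum} $\mathcal M$ is the set of finite values of $\mathsf m$. The \emph{Lagrange spectrum} $\mathcal L$ is the set of finite values of $\limsup_{i\to\infty}\lambda_i$. The first records the minima of indefinite binary quadratic forms, and the second the best constants of rational approximation of irrational numbers. By Markov's theorem, below $3$ both consist of one sequence increasing to $3$. See \cite{CF,Bom} for the classical theory.

\subsection{The dimension function}
Moreira \cite{Mor} proved that
\[
d(T):=\dimH(\mathcal L\cap(-\infty,T))=\dimH(\mathcal M\cap(-\infty,T))
\]
is continuous, and positive exactly for $T>3$. Its growth at $3$ was found by Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite[Theorem 1.2]{EGMR}:
\begin{equation}\label{eq:EGMR}
d(3+\eps)=2\,\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}+O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right).
\end{equation}
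Here $W$ is the inverse of $y\mapsto ye^y$, $\varphi=(1+\sqrt5)/2$ and $c_0=-\log(2\log\varphi)$. They also found intervals on which $d$ is almost constant, and concluded that no $C^2$ approximation whose second derivative is eventually of one sign has a smaller order of error \cite[Theorem 1.3]{EGMR}. Since then, Matheus, Moreira and Vytnova \cite{MMV} have determined twelve plateaux of $d$. Erazo, Lima, Matheus, Moreira and Vieira \cite{ELMMV} have shown that the dimension of $(\mathcal M\setminus\mathcal L)\cap(3,3+\eps)$ is at least $(\frac12+o(1))d(3+\eps)$. To our knowledge, \eqref{eq:EGMR} has remained the best estimate for $d(3+\eps)$.

\subsection{The Hausdorff dimension near 3}
An improvement of \eqref{eq:EGMR} has to follow the oscillations of $d$. To describe them, set
\[
\kappa=\frac{2\sqrt5}{3\varphi^4},\qquad c_1=\frac52+\frac{\log(3/\sqrt5)}{\log\varphi}\approx3.1107,\qquad g(\nu)=\frac{W(\nu)}{\nu\log\varphi},
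\]
and write each small $\eps>0$ uniquely as
\begin{equation}\label{eq:nu}
\eps=\kappa\varphi^{-2n}(1+u),\qquad n\in\NN,\quad \varphi^{-1}<1+u\le\varphi .
\end{equation}
In this notation \eqref{eq:EGMR} says that $d(3+\eps)=g(n+O(1))=g(n)+O(n^{-2}\log n)$. Our first result identifies the $O(1)$.

\begin{theorem}\label{thm:second}
For all sufficiently small $\eps>0$,
\[
d(3+\eps)=g\bigl(n+c_1-\theta^2\bigr)+O\left(\frac{\log^2n}{n^3}\right),\qquad\text{where }\ \theta=\frac{1+\sign(u)\,|u|^{g(n)/2}}2 .
\]
\end{theorem}

This follows from a much more precise description. Let $q=-\varphi^{-2}$. For $t$ in the interval
\[
\calI_n=\left\{t>0:\ 0.9\le\frac{\varphi^{-nt}}{t\log\varphi}\le1.1\right\},\qquad\text{put}\qquad x=\varphi^{-t},\qquad \mu_s=\left(\frac{3\varphi^{s+3}}{\sqrt5}\right)^{-t}.
\]
For real $u$ let
\[
S=S(u)=\{k\ge1:-q^k\le u\},\qquad \sigma=\sum_{k\in S}x^k,\qquad \sigma'=\sum_{k\in S,\ k\ge3}x^k .
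\]
For even $s$, define the finite continued fraction $R_s$ by $R_s=0$ if $s<3n/4$, and $R_s=1/(\mu_s^{-1}-1-R_{s-2})$ otherwise. With $\Phi(N,R)=N^2R/(1-NR)$, let
\[
F=\begin{cases}
\dfrac{\mu_n}{1-x}+\Phi\bigl(\mu_n(1+\sigma),R_{n-2}\bigr)& n\text{ even},\\[2mm]
\dfrac{\mu_{n-1}}{1-x}+\Phi(\mu_{n-1},R_{n-3})& n\text{ odd},\ 1\in S,\\[2mm]
\mu_{n-1}+\dfrac{\mu_{n+1}}{1-x}+\Phi(\mu_{n-1},R_{n-3})+\Phi\Bigl(\mu_{n-2}\sigma',\dfrac{\mu_n}{1-\mu_n}\Bigr)& n\text{ odd},\ 1\notin S.
\end{cases}
\]
For large $n$, the equation $F=1$ has a unique solution $t=\Delta_n(u)$ in $\calI_n$. It depends on $u$ only through $S(u)$, so $\Delta_n$ is a staircase whose jumps are among the points $-q^k$.

\begin{theorem}\label{thm:stair}
There is a constant $C$ such that, for all sufficiently small $\eps>0$,
\[
\Delta_n(u-C\eps)-\eps\le d(3+\eps)\le\Delta_n(u+C\eps)+\eps .
\]
In particular, $|d(3+\eps)-\Delta_n(u)|\le\eps$ unless $|u+q^k|\le C\eps$ for some $k\ge1$. The exceptional $\eps\in(0,\eta)$ form a set of measure $O(\eta^2|\log\eta|)$.
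\end{theorem}

Since $d$ is continuous, the staircase cannot approximate it this well at the jumps. The next theorem has no exceptional set. Let $\calA_k(\eps)$ be the set of $(s_1,\dots,s_k)\in(\NN^*)^k$ such that
\[
\mathsf m(1^\infty\,22\,1^{s_1}\,22\cdots1^{s_k}\,22\,1^\infty)\le3+\eps,
\]
and put $Z_0(t)=1$ and $Z_k(t)=\sum_{\calA_k(\eps)}\mu_{s_1}\cdots\mu_{s_k}$.

\begin{theorem}\label{thm:all}
There is a constant $C$ with the following property. For all sufficiently small $\eps>0$ and all $1\le k\le 3n/\log n$, the equation $Z_k(t)=Z_{k-1}(t)$ has a solution in $\calI_n$, and every such solution $d_k$ satisfies
\[
|d(3+\eps)-d_k|\le\frac1n\left(\frac{C\log n}{n}\right)^{\lceil k/2\rceil}+\eps .
\]
For $k=\lceil 2n/\log n\rceil$ the right-hand side is at most $2\eps$.
\end{theorem}

The case $k=1$ is \eqref{eq:EGMR}, because $\calA_1(\eps)$ differs from $\{s\ge n\}$ only at bounded distance from $n$. For fixed $k$, the function $Z_k$ is a sum of multiple geometric series whose number is bounded independently of $\eps$ (Proposition \ref{prop:closed}).

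We also obtain the sharp constants in \eqref{eq:EGMR}, and an expansion on each step.

\begin{corollary}\label{cor:exp}
\textup{(a)} As $\eps\to0^+$, the set of limit points of
\[
\frac{|\log\eps|^2}{\log|\log\eps|}\left(d(3+\eps)-2\,\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}\right)
\]
is the interval $\bigl[-\log\frac{36\varphi^2}{5},-\log\frac{36}{5\varphi^2}\bigr]\approx[-2.9365,-1.0117]$.

\textup{(b)} In \eqref{eq:nu}, fix $u\notin\{0\}\cup\{-q^k:k\ge1\}$ and let $n\to\infty$. Put $h_0=W(n+c_1)/(n+c_1)$ and $X=1/(1+W(n+c_1))$. There are polynomials $P_j$ with rational coefficients, depending only on $S(u)$ and the parity of $n$, such that for every $N$
\[
d(3+\eps)\log\varphi=h_0+\sum_{2\le j<N}P_j(X)h_0^j+O_{u,N}(h_0^N).
\]
If $u<-\varphi^{-4}$, the expansion begins $h_0-\frac1{24}Xh_0^3+Xh_0^4$ for even $n$, and $h_0+\frac{23}{24}Xh_0^3+Xh_0^4$ for odd $n$. In particular, the error term in Theorem \ref{thm:second} is attained.
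\end{corollary}

Let us describe the proofs and what they owe to earlier work. The observation that concatenations of blocks $1^s22$ carry most of the dimension comes from \cite{EGMR}. So does the leading-order computation of their Markov values \cite[Section 6]{EGMR}, and the corresponding almost affine Cantor sets are used further in \cite{ELMMV}. From \cite{EGMR} we use the theorem that short words with Markov value near $3$ also occur with Markov value at most $3$. We do not use \eqref{eq:EGMR}.

Our main task is to show that all other words change the dimension by less than $\eps$. We do this by comparing the end of a long periodic stretch with a skew sequence of Morse and Hedlund \cite{MH}. Away from the jumps, the remaining constraints involve only adjacent blocks, and a renewal equation gives Theorem \ref{thm:stair}. At the jumps they can have long range. There we use an inclusion--exclusion argument in the spirit of the cluster method of Goulden and Jackson \cite{GJ}.

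Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:reduction} contains the reduction to blocks. Theorems \ref{thm:stair} and \ref{thm:all} are proved in Sections \ref{sec:stair} and \ref{sec:all}. Section \ref{sec:explicit} deduces Theorem \ref{thm:second} and Corollary \ref{cor:exp}. Two computations with continued fractions are left to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $\eps$ is small, $n$ and $u$ are given by \eqref{eq:nu}, and $p=\varphi^{-2}=-q$. Unless stated otherwise, constants are absolute, and $C$ may change from line to line. We always take $t\in\calI_n$ and put $h=t\log\varphi$. Thus $x=e^{-h}$ and
\begin{equation}\label{eq:h}
h\sim\frac{\log n}n,\qquad \eps^{t/2}\le x^n\le1.1h .
\end{equation}

Let $\Sigma(T)=\{\omega:\mathsf m(\omega)\le T\}$. Sequences in $\Sigma(3+\eps)$ contain only the \emph{digits} $1$ and $2$, and so do our words. A finite word is \emph{admissible} if it is a factor of a sequence in $\Sigma(3+\eps)$. We write $|w|$ for the length of $w$, $w^*$ for its reversal, and $K(w)$ for the denominator of $[0;w]$. For infinite words we put $K(w)=\infty$. We use the standard facts
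\begin{equation}\label{eq:K}
K(w^*)=K(w),\qquad K(v)K(w)\le K(vw)\le2K(v)K(w),\qquad \varphi^{|w|-1}\le K(w)\le3^{|w|},
\end{equation}
and $K(1^s)\asymp\varphi^s$. The \emph{cylinder} of numbers whose expansion begins with $w$ is an interval of length $\asymp K(w)^{-2}$. If $w$ is the longest common prefix of two infinite words $A,A'$, then
\begin{equation}\label{eq:sep}
|[0;A]-[0;A']|\asymp K(w)^{-2}.
\end{equation}

The \emph{weight} of $w$ is $K(w)^{-t}$. It is submultiplicative. Let $\calP(t)$ be the total weight of all admissible words. Moreira \cite[Theorem 1 and Lemma 2]{Mor} proved that $d(T)=\min\{1,2D(T)\}$, where $D(T)$ is the box dimension of $\{[0;\omega_1,\omega_2,\dots]:\omega\in\Sigma(T)\}$. By the estimate for cylinders, $2D(3+\eps)$ is the abscissa of convergence of $\calP$. Hence
\begin{equation}\label{eq:P}
\calP(t)<\infty\ \Longrightarrow\ d(3+\eps)\le t,\qquad\quad \calP(t)=\infty\ \Longrightarrow\ d(3+\eps)\ge t .
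\end{equation}

\subsection{Short admissible words}
The \emph{mechanical sequence} of slope $\alpha\in[0,1]$ and intercept $\rho$ has \emph{letters} $H_{i+1}-H_i\in\{0,1\}$, where $H_i=\lfloor\rho+i\alpha\rfloor$. It is balanced: the numbers of ones in two factors of equal length differ by at most $1$. We \emph{double} a sequence of letters by the substitution $0\mapsto11$, $1\mapsto22$. A word is \emph{straight} if it is a factor of a doubled mechanical sequence.

Exchanging the digits $1$ and $2$ preserves straightness and replaces $\alpha$ by $1-\alpha$. There are $O(N^4)$ straight words of length $N$, because $O(N^2)$ lines $\rho+i\alpha\in\ZZ$ with $0\le i\le N$ meet the unit square. This point of view is that of Berstel and Pocchiola \cite{BP}.

By Markov's theory, every finite factor of a sequence in $\Sigma(3)$ is straight; see \cite{Reu} or \cite[Lemma 2.1]{EGMR}. By \cite[Theorem 1.1]{EGMR}, for $N\ge68$ every factor of length $N$ of a sequence in $\Sigma(3+6^{-3N})$ is a factor of a sequence in $\Sigma(3)$. Since $\sqrt6<\varphi^2$, we obtain the following.

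\begin{lemma}\label{lem:straight}
Every admissible word of length at most $n/6$ is straight.
\end{lemma}

We also use the theorem of Fine and Wilf \cite{FW}: a word with periods $\ell,\ell'$ and length at least $\ell+\ell'$ has period $\gcd(\ell,\ell')$.

\subsection{Blocks}
A \emph{block} is a word $B_s=1^s22$. The identity $[2;2,A]+[0;1,1,A]=3$ shows that the values of $\lambda$ at the two displayed digits of a sequence $A^*22A'$ are
\begin{equation}\label{eq:cut}
3+[0;A]-[0;1,1,A']\qquad\text{and}\qquad 3+[0;A']-[0;1,1,A].
\end{equation}
At a digit $1$ we always have $\lambda<3$. Put
\[
\delta(s,s')=\max\{q^{s'+2}-q^s,\ q^{s+2}-q^{s'}\}.
\]
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cut}
Suppose that a sequence contains $1^a22\,1^s\,22\,1^{s'}22\,1^a$, with $a\le s,s'$. Then the larger of the values of $\lambda$ at the two central digits $2$ is $3+\kappa\delta(s,s')+O(p^{2a})$. This remains true, with $q^\infty=0$, if $s$ or $s'$ is infinite.
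\end{lemma}

\begin{lemma}\label{lem:weights}
There is a constant $C$ such that, with $\mu_s^\pm=\mu_s\exp(\pm Cp^s)$,
\[
\tfrac12\,\mu^-_{s_1}\cdots\mu^-_{s_L}\le K(B_{s_1}\cdots B_{s_L})^{-t}\le2\,\mu^+_{s_1}\cdots\mu^+_{s_L}.
\]
\end{lemma}

We call $\mu_{s_1}\cdots\mu_{s_L}$ the \emph{mass} of $(s_1,\dots,s_L)$. Put $\hat s=s$ for odd $s$ and $\hat s=s+2$ for even $s$. A pair $s,s'$ is \emph{flat} if both are even and $|s-s'|\le2$. Flat pairs have $\delta(s,s')\le0$. For any other pair, ordered so that $\hat s\le\hat s'$, inspection of the parities gives
\begin{equation}\label{eq:delta}
\delta(s,s')=p^{\hat s}(1-q^k),\qquad k=\begin{cases}s'-s+2&s\text{ odd},\\ s'-s-2&s\text{ even},\end{cases}\qquad k\ge1 .
\end{equation}
Since $0.85<1-q^k<1.39$, such a pair satisfies
\begin{equation}\label{eq:margin}
\kappa\delta(s,s')<0.9\eps\ \text{ if }\hat s>n,\qquad\quad \kappa\delta(s,s')>0.85\kappa p^{\hat s}>1.3\eps\ \text{ if }\hat s<n .
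\end{equation}

\section{Reduction to blocks}\label{sec:reduction}

Put $M=\lfloor n/600\rfloor$ and $P=\lfloor n/\sqrt{\log n}\rfloor=o(M)$. In this section \emph{periodic} means having a period at most $P$. A \emph{run} of a sequence is a maximal interval of length at least $M$, possibly infinite, on which it is periodic. We identify a run with the word it carries.

The theorem of Fine and Wilf has two consequences. First, a periodic interval of length at least $M$ lies in a unique run, which has the same least period. Second, if a word of length at least $M$ is periodic and stops being so when a digit is appended, then the last $M$ digits of the longer word are not periodic.

\subsection{The end of a run}
For coprime integers $0<a<Q$, let
\begin{equation}\label{eq:skew}
H_i=\lfloor ia/Q\rfloor\ \ (i\ge0),\qquad H_i=\lfloor(ia-1)/Q\rfloor\ \ (i<0),\qquad y_i=H_{i+1}-H_i .
\end{equation}
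For $i\ne0$ we have $H_{-i}=-1-H_i$ and $H_{i-Q}+a=H_i$, whereas $H_{-Q}+a=-1$. Therefore $y=c^*10c$ with $c=y_1y_2\cdots$, and the shift of $y$ by $Q$ places is $c^*01c$. In particular, the maximal half-lines on which $y$ has period $Q$ are $(-\infty,-2]$ and $[1-Q,\infty)$.

A \emph{skew sequence} of period $\ell=2Q$ is a shift of the double of $y$, possibly with the digits $1$ and $2$ exchanged. The skew sequences of period $\ell=1$ are the shifts of $1^\infty221^\infty$ and $2^\infty112^\infty$. Every skew sequence $\xi$ has the following properties.
\begin{enumerate}
\item[(S1)] It has least period $\ell$ on two maximal half-lines $(-\infty,i_-]$ and $[i_+,\infty)$, where $i_--\ell\le i_+\le i_-+3$. Its digits at $i_-+1$ and $i_-+2$ are equal.
\item[(S2)] It can be written both as $A^*1122A$ and as $A^*2211A$. So its reversal is skew, and $\lambda_k(\xi)=3$ for two positions $k=i_-+O(\ell)$ of opposite parity.
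\item[(S3)] Up to shift, at most two skew sequences have a given period and a given frequency of digits. They are distinguished by the digit at $i_-+1$.
\end{enumerate}

\begin{lemma}\label{lem:exit}
Let $U$ be a run of $\omega\in\Sigma(3+\eps)$ with least period $\ell$, length at least $9M$, and finite right end. Then $\omega$ agrees, within distance $6M$ of $\max U$, with a skew sequence $\xi$ of period $\ell$ for which $i_-=\max U$. If $V$ is the run of $\omega$ that starts at $i_+$, then
\begin{equation}\label{eq:mirror}
e^{-C\ell}\le\frac{\eps+K(V)^{-2}}{\eps+K(U)^{-2}}\le e^{C\ell}.
\end{equation}
The mirror statement holds at a finite left end.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:straight}, within distance $9M$ of $\max U$ the sequence $\omega$ agrees with a doubled mechanical sequence, with heights $H_i=\lfloor\rho+i\alpha\rfloor$. If $\ell=1$, the first assertion follows from balance.

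Let $\ell>1$. Digits change only between letters, so $\ell=2Q_0$ is even. The last $9M$ digits of $U$ contain a stretch of at least $9M/2-1$ letters with least period $Q_0$. Let $a/Q$ be the frequency of ones in a period, in lowest terms, so that $Q\mid Q_0$. After exchanging the digits if necessary, $\alpha\ge a/Q$. Write
\[
H_i=\lfloor(ia+E_i)/Q\rfloor,\qquad E_i=\lfloor Q\rho+i(Q\alpha-a)\rfloor .
\]
The sequence $E_i$ is nondecreasing. If $E_{i+1}>E_i$, choose $k\in(i-Q,i]$ with $Q\mid ka+E_i+1$. Then $H_{k+Q_0}-H_k\ge Q_0a/Q+1$, so these $Q_0$ letters do not all lie in the stretch. Thus $E_i$ is constant on the stretch, except within $Q_0+1$ of its ends. It follows that $Q=Q_0$ and $Q\alpha-a<1/(4M+1)$. So the jumps of $E_i$ have size $1$ and are more than $4M$ apart.

The period fails just after $U$, so there is a jump within $Q+1$ letters of that place. It is the only jump within $3M+2$ letters. Let $E$ be the value after the jump. Replacing $E$ by $E-1$ changes $\lfloor(ia+E)/Q\rfloor$ only if $Q\mid ia+E$. Moving the origin to the first such $i$ after the jump, we obtain \eqref{eq:skew} up to an additive constant. This proves the first assertion.

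Now $\omega$ and $\xi$ agree from $\min U$ to $\max V$, and differ just outside each finite end of this interval. Suppose that $V$ is finite, and let $k$ be one of the positions in (S2). By \eqref{eq:K} and \eqref{eq:sep}, the forward parts of $\lambda_k(\omega)$ and $\lambda_k(\xi)$ differ by $\pm e^{O(\ell)}K(V)^{-2}$. The sign alternates with $k$, so we can choose $k$ to make it positive. The backward parts differ by at most $e^{O(\ell)}K(U)^{-2}$. As $\lambda_k(\omega)-\lambda_k(\xi)\le\eps$, we get
\[
K(V)^{-2}\le e^{O(\ell)}\bigl(\eps+K(U)^{-2}\bigr).
\]
This is trivial if $V$ is infinite. The same argument applies with $U$ and $V$ interchanged, which gives \eqref{eq:mirror}. The last assertion follows by reversal.
\end{proof}

Since $K(1^s)^{-2}\asymp p^s$ and $\eps\asymp p^n$, the case $\ell=1$ gives the following.

\begin{corollary}\label{cor:ladder}
There is an integer $C_1\ge1$ with the following property. In a sequence of $\Sigma(3+\eps)$, each finite end of a maximal string $1^s$ with $n/2\le s\le\infty$ is continued by $22$ and then by a maximal string $1^{s'}$, where
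\begin{equation}\label{eq:ladder}
|\min\{s,n\}-\min\{s',n\}|\le C_1 .
\end{equation}
\end{corollary}

\subsection{Words without long strings of ones}

\begin{lemma}\label{lem:few}
Let $|w|=30M$, and suppose that the last $M+1$ digits of $w$ are not periodic. Then there are at most $n^{o(1)}$ words $v$ of length $10M$ for which $wv$ is straight.
\end{lemma}

\begin{proof}
Both digits occur in $w$, so its division into letters is determined. Call $wv$, with $|v|<10M$, a \emph{branch point} if $wv1$ and $wv2$ are both straight. A branch point ends with a complete letter. Let $y_0\cdots y_{N-1}$ be its complete letters.

The pairs $(\alpha,\rho)\in[0,1]\times[0,1)$ that produce these letters form a convex set, and both values of $y_N$ occur on it. So it contains a pair with $\rho+(N+1)\alpha\in\ZZ$. The last $7M$ letters of $wv$ are then determined by the numbers $\lfloor-i\alpha\rfloor$, $1\le i\le7M+1$. These are locally constant in $\alpha$, except at fractions with denominator at most $7M+1$.

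The slopes that can produce the complete letters of $w$ form an interval. It contains at most one such fraction. Indeed, the denominators of two of them would both be periods of these letters, and the Fine--Wilf theorem would force the two frequencies to be equal. Hence the last $14M$ digits of a branch point take at most three values.

Suppose that two branch points $wv$ and $wvv'$ have the same last $14M$ digits. Then the last $14M$ digits of $wv$ have period $|v'|$. They include the last $M+1$ digits of $w$, so $|v'|>P$. Thus each continuation meets at most $3(10M/P+1)=O(\sqrt{\log n})$ branch points, and there are at most $2^{O(\sqrt{\log n})}$ continuations.
\end{proof}

\begin{proposition}\label{prop:gap}
There are integers $C_0,A\ge1$ such that the admissible words not containing $1^{n-C_0}$ have total weight at most $n^A$.
\end{proposition}

\begin{proof}
We cut words into \emph{pieces} from left to right. A piece consists of the shortest non-periodic prefix of length at least $M$, followed by one more digit. The $M$ digits preceding the last digit of a piece are not periodic. Every word is uniquely a product of pieces and a remainder that does not begin with a piece.

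After deleting its last two digits, a piece or a remainder is either shorter than $M$ or periodic. So it is determined by its length, its first $M$ digits and its last two digits. By Lemma \ref{lem:straight} there are $O(n^4)$ admissible ones of each length, and their total weight is $O(n^4/h)=O(n^5)$.

It is therefore enough to prove the following claim. \emph{If $w=v_1\cdots v_j$ is a product of $j\ge30$ pieces, then the pieces $v$ for which $wv$ is admissible and avoids $1^{n-C_0}$ have total weight at most $0.9$.}

\smallskip\noindent\textbf{Step 1: short pieces.}
No piece is a proper prefix of another. By Lemmas \ref{lem:straight} and \ref{lem:few}, there are $n^{o(1)}$ choices of $v$ with $|v|\le10M$. Each has weight at most $x^M=n^{-1/600+o(1)}$. Their total weight is $o(1)$.

\smallskip\noindent\textbf{Step 2: the shape of a long piece.}
Let $|v|>10M$, and place $wv$ in some $\omega\in\Sigma(3+\eps)$. Then $v$ without its last two digits is a final segment of a run $V$, of least period $\ell$ say. This run does not contain all of the last $M+1$ digits of $w$. Lemma \ref{lem:exit}, applied at its left end, gives a skew sequence $\xi$ with $i_+=\min V$. It also gives a run $U$ of length at least $5M$ that ends at $i_-$.

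We show that $w$ ends at $i_-+2$. Continue the division into pieces along $\omega$. Let $\tau$ be the last position $\le i_-+1$ at which a piece ends; it exists because $j\ge30$. The interval $[\tau-M,\tau-1]$ is not periodic, so it is not contained in $U$, and $\tau\le i_--4M$. The interval $(\tau,i_-+1]$ is not periodic either. So the next piece ends no later than $i_-+2$, and hence exactly there. The piece after it begins at $i_-+3\in V$ and ends at $\max V+2$. It must be $v$.

The run $U$ cannot contain $v_{j-1}$, so it begins inside $w$. Consequently $w$ determines $U$, $\ell$ and, by (S3), $\xi$. The piece $v$ is then determined by $\max V$. By Lemma \ref{lem:exit} at the right end of $V$ and (S3), this position lies in one of at most two residue classes modulo $\ell$.

\smallskip\noindent\textbf{Step 3: the weight of the long pieces.}
Let $C$ be the constant in \eqref{eq:mirror}. If $K(U)^{-2}\ge2e^{C\ell}\eps$, then $K(V)=e^{O(\ell)}K(U)$. This confines $\max V$ to an interval of length $O(\ell)$. So there are $O(1)$ long pieces, of total weight $o(1)$.

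Otherwise \eqref{eq:mirror} gives $K(V)\ge e^{-O(\ell)}\eps^{-1/2}$, and the same bound holds for $K(v)$. If $V$ consists of ones, then $|V|\ge n-O(1)$, and we choose $C_0$ so that this is excluded. In the remaining cases, each long piece has weight at most $1.1h\,e^{O(\ell t)}$ by \eqref{eq:h}. Increasing $\max V$ by $\ell$ prepends a word of length $\ell$ to $v$. This multiplies $K(v)$ by at least $2$ if $V$ consists of twos, and by at least $\varphi^{\ell-1}$ if $\ell\ge4$. We sum the geometric series and use $1/(1-e^{-y})\le1+1/y$. In the two cases the total weight is at most
\[
1.1\,e^{O(t)}\left(h+\frac{\log\varphi}{\log2}\right)\qquad\text{and}\qquad 1.1\,e^{O(\ell t)}\left(2h+\frac2{\ell-1}\right).
\]
For $\ell\le\sqrt n$ both are less than $0.8$. For $\sqrt n<\ell\le P$ the second is at most $n^{-1/2+o(1)}$. This proves the claim.
\end{proof}

\subsection{Chains}
For an integer $J\le n/4$, a \emph{$J$-chain} is a word $w=B_{s_1}\cdots B_{s_L}$, with $L\ge0$ and all $s_i\ge n-J$, such that $2w$ is admissible. Let $G_J(t)$ be the total weight of the $J$-chains.

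\begin{proposition}\label{prop:reduction}
There is a constant $C_2$ such that, if $C_2\le J\le n/4$ and $G_J(t)\le n^{J/C_2}$, then $d(3+\eps)\le t$.
\end{proposition}

\begin{proof}
In an admissible word, call an occurrence of $B_s$ \emph{high} if $s\ge n-C_0$ and it is preceded by a $2$. By Corollary \ref{cor:ladder}, the word $v$ between two consecutive high blocks avoids $1^{n-C_0}$. Call $v$ \emph{deep} if it is not a $J$-chain.

By the same corollary, a deep word begins with $j=\lfloor(J-C_0)/C_1\rfloor$ blocks $B_s$ with $n-J\le s<n-C_0$. Each of these has at most $2C_1+1$ possible lengths, given the earlier ones. Each has weight at most $x^{3n/4}=n^{-3/4+o(1)}$. By Proposition \ref{prop:gap}, the total weight $E$ of the deep words is at most $n^{A-j/2}$. If $C_2$ is large enough, then $E\,G_J(t)<1$.

From its first high block to its last, an admissible word is an alternating product of $J$-chains and deep words. These products have total weight at most $G_J(t)\sum_{i\ge0}(E\,G_J(t))^i<\infty$. The two remaining ends have the form $1^iw'1^{i'}$ or $1^iw'1^{i'}2$, where $w'$ avoids $1^{n-C_0}$. So does an admissible word without high blocks. Such words have finite total weight. Hence $\calP(t)<\infty$, and \eqref{eq:P} applies.
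\end{proof}

\section{The staircase}\label{sec:stair}

In this section $J=\lfloor n/4\rfloor$ and $m=n-J=\lceil3n/4\rceil$. For real $u'$, let $\Gamma(u')$ be the following graph, with loops, on the integers $s\ge m$. Two vertices with $\hat s\le\hat s'$ are adjacent in three cases:
\begin{itemize}
\item they form a flat pair;
\item $\hat s>n$;
\item $\hat s=n$, and the integer $k$ of \eqref{eq:delta} belongs to $S(u')$.
\end{itemize}
Paths in this graph may repeat vertices.

\begin{lemma}\label{lem:graph}
There is a constant $C$ such that:
\begin{enumerate}
\item[(a)] if $B_{s_1}\cdots B_{s_L}$ is a $J$-chain, then $(s_1,\dots,s_L)$ is a path in $\Gamma(u+C\eps)$;
\item[(b)] if $(s_1,\dots,s_L)$ is a path in $\Gamma(u-C\eps)$ and $L\ge2$, then $B_{s_1}\cdots B_{s_L}$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place the chain, preceded by $2$, in a sequence of $\Sigma(3+\eps)$. Consider a pair $s,s'$ of consecutive entries that is not flat, with $\hat s\le\hat s'$ and $\hat s\le n$. By Corollary \ref{cor:ladder} we may apply Lemma \ref{lem:cut} with $a=\hat s-2-C_1$. This gives $\kappa\delta(s,s')\le\eps+O(p^{2\hat s})$. By \eqref{eq:margin} we must have $\hat s=n$. Then \eqref{eq:delta} gives $-q^k\le u+O(\eps)$.

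(b) Extend the path to a bi-infinite one by going back and forth, and concatenate the blocks. We apply Lemma \ref{lem:cut} at each $22$. For a flat pair it gives $\lambda\le3+O(p^{2m})=3+O(\eps^{3/2})$. Any other adjacent pair has $s,s'\ge n-2$, and the neighbouring entries are at least $n-4$. So the error term is $O(\eps^2)$. By \eqref{eq:delta} and \eqref{eq:margin}, $\lambda\le3+\eps$ if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stair}]
Write $S=S(u')$. Note that $2\in S$ if $S\ne\emptyset$, and that $S=\NN^*$ if $1\in S$. The graph $\Gamma(u')$ has a \emph{core}, in which any two vertices, equal or not, are adjacent. It also has a \emph{ladder} of even vertices, each adjacent to itself and to the even vertices next to it. The odd vertices below $n$ are isolated. More precisely:
\begin{itemize}
\item If $n$ is even, the core is $\{s\ge n\}$. The top of the ladder is $n-2$. Its neighbours in the core are $n$ and the vertices $n+k$ with $k\in S$.
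\item If $n$ is odd and $1\in S$, the core is $\{s\ge n-1\}$. The top of the ladder is $n-3$, and its only neighbour in the core is $n-1$.
\item If $n$ is odd and $1\notin S$, the same description holds with the vertex $n$ removed from the core. Its neighbours are the vertices $n-2+k$ with $k\in S$.
\end{itemize}

For $s$ in the ladder, $R_s$ is the mass of the paths from $s$ to $s$ that never go above $s$. Indeed, this mass satisfies $R_s=\mu_s+\mu_s(1+R_{s-2})R_s$, and the series converge because $\mu_s=o(1)$. In particular $R_s\sim\mu_s$.

Call a path \emph{irreducible} if it begins and ends in the core and has no two consecutive entries in the core. Consider a component of the complement of the core that is attached to the core through one vertex. Let $N$ be the mass of the core neighbours of this vertex, and $R$ the mass of the paths in the component from this vertex to itself. The irreducible paths that visit the component have mass $\sum_{j\ge2}N^jR^{j-1}=\Phi(N,R)$. In the third case the two components have no common neighbour, so no irreducible path visits both. Adding the mass of the core, we see that $F$, formed with $S(u')$, is the total mass of the irreducible paths.

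In each term $\Phi$ we have $N=O(1)$ and $R=O(h)$. Every path has at least one entry, and all entries are at least $m$. Hence
\begin{equation}\label{eq:F}
F(t)=x^n/h+O(h),\qquad F(t+\tau)\le\varphi^{-m\tau}F(t)\quad(\tau\ge0).
\end{equation}
So $\Delta_n(u')$ is well defined, and $\Delta_n(u')\pm\eps\in\calI_n$.

Define $R_s^\pm$ and $F^\pm$ as the masses of the same sets of paths, using $\mu^\pm$ in place of $\mu$. By the recursion, the relative errors $\eta_s=|R^\pm_s/R_s-1|$ satisfy $\eta_s\le Cp^s+o(1)\eta_{s-2}$. Thus $\eta_s=O(p^s)$, and $F^\pm=F+O(\eps)$.

Take $u'=u+C\eps$ and $t=\Delta_n(u')+\eps$. Since $m\to\infty$, \eqref{eq:F} gives $F^+\le1-\eps$. A path is a product of irreducible paths, preceded and followed by possibly empty paths outside the core. There are at most $n$ vertices outside the core. Each has mass $o(1)$ and at most three neighbours outside the core, so the paths outside the core have mass $O(n)$. Lemmas \ref{lem:weights} and \ref{lem:graph}(a) now give $G_J(t)=O(n^2/\eps)$. This is less than $n^{J/C_2}$, so $d(3+\eps)\le t$ by Proposition \ref{prop:reduction}.

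Take instead $u'=u-C\eps$ and $t=\Delta_n(u')-\eps$. Then $F^->1$. By Lemmas \ref{lem:weights} and \ref{lem:graph}(b), $\calP(t)=\infty$, so $d(3+\eps)\ge t$.

Finally, for given $n$, the $u$ within $O(p^n)$ of some $-q^k$ have measure $O(np^n)$. The corresponding $\eps$ have measure $O(np^{2n})$. Summing over $n$ gives the last assertion.
\end{proof}

\section{Approximation to all orders}\label{sec:all}

In this section $J=\lceil C_3n/\log n\rceil$ and $m=n-J$. The constant $C_3\ge3C_1$ is chosen so that $n^{J/C_2}\ge\eps^{-2}$. Since $hJ=O(1)$,
\begin{equation}\label{eq:mass}
\mu_s\le x^s\le x^m=O(h)\quad(s\ge m),\qquad \sum_{s\ge m}\mu_s=O(1),\qquad \Lambda:=\sum_{s>n}\mu_s=\frac{x^n}h+O(h).
\end{equation}

\subsection{Bonds and windows}
A \emph{configuration} is a tuple $(s_1,\dots,s_L)$ of integers $s_i\ge m$ such that, with $s_0=s_{L+1}=\infty$, all consecutive entries satisfy \eqref{eq:ladder}. It defines the sequence $1^\infty22B_{s_1}\cdots B_{s_L}1^\infty$. The indices $1,\dots,L$ are its \emph{sites}, and site $i$ is \emph{low} if $s_i\le n$. For $0\le i\le L$, \emph{bond} $i$ is the pair $22$ between $1^{s_i}$ and $1^{s_{i+1}}$. A bond is \emph{bad} if $\lambda>3+\eps$ at one of its two digits.

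Let $Y_L$ be the mass of the configurations of length $L$ without bad bonds. By Corollary \ref{cor:ladder},
\begin{equation}\label{eq:YZ}
Y_L=Z_L\qquad\text{for }L\le3n/\log n .
\end{equation}

The \emph{window} of radius $r\ge1$ at bond $i$ is the word $1^m22B_{s_{i-r+1}}\cdots B_{s_{i+r}}1^m$. On a side where it reaches an infinite string of ones, it consists of that whole side of the sequence. The bond is \emph{undecided at radius $r$} if it is bad for some, but not all, completions of this window to a sequence in $\{1,2\}^\ZZ$. It is then undecided at all smaller radii. The \emph{radius} $r_i$ of a bad bond $i$ is the least $r$ for which it is bad in every completion. This is finite by continuity. By Lemma \ref{lem:cut} with $a=m$ and \eqref{eq:margin}, a bond that is bad or undecided is adjacent to a low site.

\begin{lemma}\label{lem:undecided}
Fix $s_1,\dots,s_i$, and let $i+r\le L$. The tuples $(s_{i+1},\dots,s_{i+r})$ for which bond $i$ is undecided at radius $r$ have mass at most $(Ch)^r$.
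\end{lemma}

\begin{proof}
If the bond is undecided, one of the two quantities \eqref{eq:cut} exceeds $3+\eps$ for one completion and not for another. The left half of the window fixes $[0;A]$ and $[0;1,1,A]$ up to $O(p^{(r+1)m})$. Put $v=B_{s_{i+1}}\cdots B_{s_{i+r}}$. It follows that the cylinder of $v$, or that of $11v$, meets an interval $I$ of length $O(p^{(r+1)m})$ that does not depend on $v$. The two cases are treated alike, so consider the first.

Cylinders of different words $v$ have disjoint interiors. So $O(1)$ of them meet $I$ without lying in it, and by \eqref{eq:mass} each of these tuples has mass at most $(Ch)^r$. By \eqref{eq:sep}, the words $v$ whose cylinders lie in $I$ share a prefix $w$ with $K(w)^{-2}=O(p^{(r+1)m})$. This prefix contains at most $2r$ twos. By \eqref{eq:K}, it therefore contains at least $(r+1)m-O(r)$ ones. Now sum over the length of the block in which $w$ ends, and over the later blocks. The resulting mass is at most
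\[
C^r\,\frac{x^{(r+1)m-O(r)}}{1-x}\le(C'h)^r.\qedhere
\]
\end{proof}

A low site $i$ \emph{covers} the bonds $i-1$ and $i$. A bad bond $i$ \emph{covers} the bonds $j$ with $|j-i|<r_i$.

\begin{lemma}\label{lem:cover}
Given $N$ bonds, the configurations of length $L\ge1$ in which all of them are covered have mass at most $C^Lh^{\lceil N/2\rceil}$.
\end{lemma}

\begin{proof}
Let $\calE$ consist of all $s\le n$, together with all $s$ for which a bond between $1^{s'}$ and $1^s$ is undecided at radius $1$ for some $s'\in[n-C_1,n]$. By \eqref{eq:ladder} and symmetry, every site $i$ adjacent to an undecided bond has $s_i\in\calE$. Given $s_{i-1}$, the values $s_i\in\calE$ allowed by \eqref{eq:ladder} have mass $O(h)$, by \eqref{eq:mass} and Lemma \ref{lem:undecided}.

Call the following intervals of sites \emph{rigid}:
\begin{itemize}
\item $\{i\}$, if $s_i\in\calE$;
\item $[i,i+r]\cap[1,L]$, if $i+r\le L$ and bond $i$ is undecided at radius $r$.
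\end{itemize}
Whether an interval is rigid depends only on the sites up to its right end. Given the sites before it, the ways of filling an interval of $j$ sites so that it is rigid have mass at most $(Ch)^j$.

Let $X^+$ be the union of the rigid intervals. Nonempty initial segments of rigid intervals are rigid, so $X^+$ is a \emph{disjoint} union of rigid intervals. There are at most $3^L$ families of disjoint intervals. Hence the configurations with $|X^+|\ge j$ have mass at most $C^Lh^j$. The same holds for the set $X^-$ defined with left and right interchanged.

We claim that if bond $j$ is covered, then $j\in X^+$ or $j+1\in X^-$. This is clear if it is adjacent to a low site, and in particular if it is bad. If it is covered by a bad bond $i<j$, then bond $i$ is undecided at radius $j-i$, so $j\in X^+$. If $i>j$, then $j+1\in X^-$ in the same way. Thus $|X^+|+|X^-|\ge N$, and one of the two sets has at least $\lceil N/2\rceil$ elements.
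\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
\leavevmode

\smallskip\noindent\textbf{Step 1: a generating function.}
By inclusion--exclusion, $Y_L$ is the sum of $(-1)^{|T|}\mu_{s_1}\cdots\mu_{s_L}$ over all configurations and all sets $T$ of their bad bonds. Cut each such pair at the bonds that are covered neither by a low site nor by a member of $T$. Condition \eqref{eq:ladder} is automatic at a cut, because no adjacent site is low. The condition that a member of $T$ is bad with a given radius involves only sites in its own part. So the parts can be chosen independently.

Let $a_j$ be the signed mass of the parts with $j\ge1$ sites that lie between two cuts. Let $b_j$ be that of the parts with $j\ge0$ sites before the first cut; by symmetry, it is also that of the parts after the last cut. Let $f_j$ be that of the pairs with $j$ sites and no cut. Then $a_1=\Lambda$, $b_0=1$ and $f_0=0$, and the corresponding power series satisfy
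\begin{equation}\label{eq:gf}
\sum_{L\ge0}Y_Lz^L=\frac{b(z)^2}{1-a(z)}+f(z).
\end{equation}
A part with $j$ sites is itself a configuration, with at most $2^{j+1}$ choices of $T$. Lemma \ref{lem:cover} gives
\begin{equation}\label{eq:coef}
|a_j|\le C^jh^{\lceil(j-1)/2\rceil},\qquad|b_j|\le C^jh^{\lceil j/2\rceil},\qquad|f_j|\le C^jh^{\lceil(j+1)/2\rceil}.
\end{equation}

Call a configuration \emph{locally good} if its end sites are not low and no bad bond $i$ has $1\le i-r_i+1$ and $i+r_i\le L$. The same argument shows that $1/(1-a(z))$ is the generating function for the masses of the locally good configurations.

\smallskip\noindent\textbf{Step 2: its first pole.}
We show that there are real numbers $z_0=\Lambda^{-1}+O(h)$ and $\gamma=1+O(h)$, with $a(z_0)=1$, such that for all $L\ge0$
\begin{equation}\label{eq:pole}
Y_L=\gamma z_0^{-L}\left(1+O\bigl((Ch)^{\lceil(L+1)/2\rceil}\bigr)\right).
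\end{equation}
Introduce a small complex parameter $\zeta$. Multiply each coefficient in \eqref{eq:coef} by $(\zeta/h)^\nu$, where $\nu$ is the exponent of $h$ in its bound, and define $Y_L(\zeta)$ by \eqref{eq:gf}. The original series correspond to $\zeta=h$.

If $\eta>0$ is a small enough constant, then on the disc $|z|\le\eta|\zeta|^{-1/2}$ we have
\[
|a(z)-\Lambda z|\le|z|/10,\qquad|b(z)|\le2,\qquad|f(z)|\le|\zeta|^{1/2}.
\]
Let $|\zeta|$ be at most a small constant. By Rouch\'e's theorem, $1-a$ has exactly one zero $z_0$ in this disc. It is simple and holomorphic in $\zeta$, and $z_0=\Lambda^{-1}+O(|\zeta|)$. Put $\gamma=b(z_0)^2/(z_0a'(z_0))=1+O(|\zeta|)$. On the boundary of the disc, the function \eqref{eq:gf} is $O(|\zeta|^{1/2})$. The residue theorem gives
\[
Y_L(\zeta)-\gamma z_0^{-L}=O\bigl(\eta^{-L}|\zeta|^{(L+1)/2}\bigr).
\]
The left-hand side is holomorphic in $\zeta$, so it vanishes at $0$ to order at least $\lceil(L+1)/2\rceil$. The Schwarz lemma, evaluated at $\zeta=h$, gives \eqref{eq:pole}. The same contour shows that the coefficients of $1/(1-a(z))$ are $O(z_0^{-L})$.

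Steps 1 and 2 apply equally with $\mu^\pm$ in place of $\mu$. In a configuration of length $j$ all entries are at least $n-jC_1$. So this replacement multiplies its mass by $1+O(C^j\eps)$, and $a_j^\pm-a_j=O(\eps C^jh^{(j-1)/2})$. Consequently $z_0^\pm=z_0+O(\eps)$.

\smallskip\noindent\textbf{Step 3: comparison with the dimension.}
If $z_0^-(t)<1$, then $\calP(t)=\infty$ by \eqref{eq:pole} and Lemma \ref{lem:weights}. So $d(3+\eps)\ge t$.

Suppose that $z_0^+(t)\ge1+\eps$. From a $J$-chain, remove the longest initial and final strings of blocks $B_s$ with $s\le n$. By \eqref{eq:ladder} and \eqref{eq:mass}, all such strings have total weight $O(1+Jh)=O(1)$. What remains is empty or a locally good configuration. Indeed, by Corollary \ref{cor:ladder} all of its finite windows are admissible. Hence $G_J(t)=O(1/\eps)$, and $d(3+\eps)\le t$ by Proposition \ref{prop:reduction}.

\smallskip\noindent\textbf{Step 4: conclusion.}
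By \eqref{eq:YZ} and \eqref{eq:pole},
\[
Z_k/Z_{k-1}=z_0^{-1}+O\bigl((Ch)^{\lceil k/2\rceil}\bigr)=x^n/h+O(h).
\]
By continuity a solution $d_k\in\calI_n$ exists. At any solution, $x^n/h=1+O(h)$ and $z_0=1+O((Ch)^{\lceil k/2\rceil})$. Since $Y_L(t+\tau)\le\varphi^{-mL\tau}Y_L(t)$ for $\tau\ge0$, \eqref{eq:pole} gives $z_0(t+\tau)\ge\varphi^{m\tau}z_0(t)$. Take
\[
\tau=\frac1n\left(\frac{C'\log n}n\right)^{\lceil k/2\rceil}+\eps
\]
with $C'$ a large constant. As $\tau=o(1/n)$, both $d_k\pm\tau$ lie in $\calI_n$. As $m\sim n$, we have $z_0^+(d_k+\tau)\ge1+\eps$ and $z_0^-(d_k-\tau)<1$. Step 3 gives $|d(3+\eps)-d_k|\le\tau$.

For $k=\lceil2n/\log n\rceil$, the first term of $\tau$ is $e^{-(1+o(1))n}$. This is less than $\eps$ because $2\log\varphi<1$. \qed

\subsection{The form of the equations}
The following argument is of the kind used by van den Dries \cite{vdD} for the real field with the powers of two.

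\begin{proposition}\label{prop:closed}
The set $\calA_k(\eps)$ is a disjoint union of $O_k(1)$ sets. Each is defined by the parities of the $s_i$ and by $O_k(1)$ inequalities $\sum e_is_i\le N$, with $e_i\in\{0,\pm1\}$ and $N\in\ZZ$.
\end{proposition}

\begin{proof}
Up to a scalar, the continued fraction matrix of $1^s$ is an affine function of $q^s$. After clearing positive denominators, the condition $\lambda\le3+\eps$ at each of the $2k+2$ digits $2$ therefore reads
\[
\sum_{I\subseteq\{1,\dots,k\}}\beta_Iq^{s_I}\ge0,\qquad s_I=\sum_{i\in I}s_i,
\]
where the $\beta_I$ are affine functions of $\eps$. We determine the sign of such a sum by induction on the number $j$ of nonzero terms. The condition that one term exceeds $j$ times another in absolute value is an inequality of the stated kind. If one term dominates all the others in this sense, the parities determine the sign. Otherwise two terms have absolute values whose ratio is in $[1,j]$. This leaves $O_j(1)$ values for the corresponding difference $s_I-s_{I'}$. For each value, the two terms merge into one, and the induction applies.
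\end{proof}

\section{Explicit expansions and sharp constants}\label{sec:explicit}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $u'=u\pm C\eps$ and $t=\Delta_n(u')$. If $u'\ge0$, then $S(u')$ consists of all even $k$ and the odd $k$ with $p^k\le u'$. If $u'<0$, it consists of the even $k$ with $p^k\ge|u'|$. Since $x^k=(p^k)^{t/2}$, summing the geometric series gives
\[
(1-x)\sigma=\theta'+O(h),\qquad\theta'=\tfrac12\bigl(1+\sign(u')|u'|^{t/2}\bigr),
\]
and the same holds for $\sigma'$. Put
\begin{equation}\label{eq:y}
y=\frac{\mu_n}{1-x}=\frac{e^{-(n+c_1)h}}{2\sinh(h/2)}.
\end{equation}
By \eqref{eq:F}, $y=1+O(h)$. So $\mu_s$ and $R_s$ equal $h+O(h^2)$ when $s=n+O(1)$. If $1\in S$, then $\theta'=1+O(h)$. In each of the three cases of the definition of $F$ we therefore find
\[
1=F=y+\theta'^2h+O(h^2).
\]
This says that $h=e^{-\nu h}$ with $\nu=n+c_1-\theta'^2+O(h)$. Equivalently, $t=g(\nu)$. Now
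\begin{equation}\label{eq:gprime}
g'(\nu)=-\frac{W(\nu)^2}{(1+W(\nu))\nu^2\log\varphi}\sim-\frac{\log n}{n^2\log\varphi}.
\end{equation}
In particular $t/g(n)=1+O(1/n)$, so replacing $t$ by $g(n)$ changes $\theta'$ by $O(1/n)$. Replacing $u'$ by $u$ changes it by at most $|u'-u|^{t/2}$, which is $O(h)$ by \eqref{eq:h}. Thus $\theta'=\theta+O(h)$. The result follows from \eqref{eq:gprime} and Theorem \ref{thm:stair}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
(a) The main term of \eqref{eq:EGMR} is $g(\nu_0)$, where
\[
\nu_0=\frac{|\log\eps|}{2\log\varphi}=n-\frac{\log(\kappa(1+u))}{2\log\varphi}.
\]
We have $\kappa\varphi^{2c_1}=6\varphi/\sqrt5$. By Theorem \ref{thm:second} and \eqref{eq:gprime}, the quantity in (a) equals
\[
-\log\frac{36\varphi^2}5+\chi+o(1),\qquad\chi=4\theta^2\log\varphi-2\log(1+u).
\]
Consider a sequence $\eps\to0$ along which $u\to u_0$. If $u_0<0$, then $\theta\to0$, and the possible limits of $\chi$ fill $(0,2\log\varphi]$. If $u_0>0$, then $\theta\to1$, and they fill $[2\log\varphi,4\log\varphi)$. If $u_0=0$, all limit points lie in $[0,4\log\varphi]$. The set of limit points is closed, so (a) follows.

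(b) For large $n$, Theorem \ref{thm:stair} gives $d(3+\eps)=\Delta_n(u)+O(\eps)$. The set $S(u)$ is finite or cofinite. Hence $\mu_{n+j}=y(1-x)x^j$, $\mu_n\sigma$ and $\mu_n\sigma'$ are analytic functions of $(h,y)$ near $(0,1)$, with rational Taylor coefficients. Truncating the continued fraction $R_{n-2}$ or $R_{n-3}$ at depth $N$ changes it by $O_N(h^{2N})$. So
\[
F=y+h\Psi(h,y)+O(h^N),
\]
where $\Psi$ is analytic with rational Taylor coefficients, and depends only on $N$, $S(u)$ and the parity of $n$. Solving $F=1$ for $y$ and using \eqref{eq:y}, we obtain
\[
\log h+(n+c_1)h=E(h)+O(h^N),\qquad E\in h\,\QQ[h].
\]
Put $h=h_0e^\zeta$, so that $\zeta=O(1/n)$. The equation becomes
\[
\zeta=XE(h_0e^\zeta)-(1-X)(e^\zeta-1-\zeta)+O(h_0^N).
\]
Iterating it expands $\zeta$, and hence $h$, in powers of $h_0$ with coefficients in $\QQ[X]$.

If $u<-\varphi^{-4}$, then $S=\emptyset$. The equation $F=1$ reads $y+h^3=1+O(h^4)$ for even $n$, and $y(1+h^2)+h^3=1+O(h^4)$ for odd $n$. Since $\log(2\sinh(h/2)/h)=h^2/24+O(h^4)$, we get respectively
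\[
E(h)=-\tfrac1{24}h^2+h^3+O(h^4)\qquad\text{and}\qquad E(h)=\tfrac{23}{24}h^2+h^3+O(h^4).
\]
Then $\zeta=XE(h_0)+O(h_0^4)$, which gives the stated terms. For such $u$ we have $\theta=O(h_0)$, so the main term of Theorem \ref{thm:second} is $h_0/\log\varphi+O(Xh_0^4)$. It differs from $d(3+\eps)$ by a quantity of exact order $Xh_0^3\asymp n^{-3}\log^2n$.
\end{proof}

\appendix
\section{Two estimates on continued fractions}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
The map $\psi(y)=(y-\varphi^{-1})/(y+\varphi)$ satisfies $\psi(1/(1+y))=q\psi(y)$. On $[0,1]$ we also have $y=\varphi^{-1}+\sqrt5\,\psi(y)+O(\psi(y)^2)$. The value of $\psi$ at $[0;2,2,1^\infty]=1/(4-\varphi)$ is $-2/(3\varphi^4)$. For $a\le s$ it follows that
\[
[0;1^s,2,2,1^a,\dots]=\varphi^{-1}-\kappa q^s+O(p^{s+a}).
\]
Substituting this in \eqref{eq:cut} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
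By Euler's rule for continuants,
\[
\frac{K(B_sw)}{K(w)}=K(1^s22)+K(1^s2)\,[0;w].
\]
In terms of Fibonacci numbers, $K(1^s22)=5\mathrm F_{s+1}+2\mathrm F_s$ and $K(1^s2)=2\mathrm F_{s+1}+\mathrm F_s$. If $w$ begins with $1^{s'}$, then $[0;w]=\varphi^{-1}+O(p^{s'})$. Since $5\varphi+4+\varphi^{-1}=3\varphi^3$, Binet's formula shows that the ratio is
\[
\frac{3\varphi^{s+3}}{\sqrt5}\exp\bigl(O(p^s+p^{s'})\bigr).
\]
Multiply these ratios, taking $s'=0$ for the last block, and raise the product to the power $-t$. As $t=o(1)$, the lemma follows.
\end{proof}

\end{document}
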